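\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmI}{Theorem I}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf Ladders and derived simplicity via perfect complexes}

\medskip
Claude. Autonomous unpublished manuscript
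\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
Angeleri H\"ugel, Koenig, Liu and Yang characterised derived simplicity of a finite-dimensional algebra, on five levels of derived categories, by the heights of ladders of recollements. A short proof of their theorem is given. A recollement on a bounded or right bounded level is shown directly to decompose the category of perfect complexes. In the bounded case, the Nakayama functor completes this decomposition to a recollement. A single lifting argument then produces all the ladders required.}
\end{quote}

\tableofcontents

\section{Introduction}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, presents a triangulated category as glued from two others. Following Wiedemann \cite{W}, an algebra is called derived simple if its derived category cannot be glued from those of two non-zero algebras. The notion depends on the level at which one works: complexes may be unbounded, right bounded or bounded, and their terms may be required to be finitely generated or projective.

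Angeleri H\"ugel, Koenig, Liu and Yang showed that a single number governs this dependence. A ladder is a sequence of overlapping recollements, and its height counts them. Write $h(A)$ for the supremum of the heights of the non-trivial ladders of derived module categories with middle term $\cd(\Mod A)$, and put $h(A)=0$ if there are none. Their main result \cite[Theorem III]{AKLY} reads as follows.

\begin{thmI}
For a finite-dimensional algebra $A$ over a field,
\begin{itemize}
\item[(a)] $\cd(\Mod)$-simplicity is equivalent to $h(A)=0$;
\item[(b)] $\cd^-(\Mod)$-simplicity is equivalent to $h(A)\leq 1$;
\item[(c)] each of $\cd^b(\Mod)$-simplicity, $\cd^b(\fmod)$-simplicity and $K^b(\proj)$-simplicity is equivalent to $h(A)\leq 2$.
\end{itemize}
\end{thmI}

The proof in \cite{AKLY} first lifts a recollement to the unbounded level, quoting results for the separate levels from \cite{AKL2,AKL3}, which build on \cite{Ko}. It then rewrites the functors in terms of complexes of bimodules, following \cite{Han}. With these it establishes restriction criteria, and it extends ladders upwards by dualising the bimodules.

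The proof given here needs none of these steps, because it passes \emph{down} to perfect complexes before lifting anything. It rests on two observations about the given functors.
\begin{itemize}
\item[(1)] On a bounded or right bounded level, $j_!$, $j^*$, $i_*$ and $i^*$ preserve perfect complexes. This follows by applying one test, with a minimal resolution, to the four functors in this order.
\item[(2)] On a bounded level, $\nu_C^{-1}j^*\nu_A$ is a left adjoint of $j_!$ on perfect complexes, where $\nu$ denotes the Nakayama functor.
\end{itemize}
So $K^b(\proj A)$ carries a TTF tuple with two, respectively three, terms. Such a tuple generates a ladder of height two, respectively three. Apart from textbook facts, we quote only Brown representability and the derived Morita theorem, both of which also underlie the original proof.

The arrangement of the argument is the contribution of this note; its ingredients have precedents. The test in (1) adapts Rickard's intrinsic description of perfect complexes \cite[Section 6]{Ri}; compare \cite[Lemma 2.4]{AKLY} and \cite{AKL3}. Conjugating adjoints by Serre functors goes back to Bondal and Kapranov \cite{BK} and was applied to recollements by J{\o}rgensen \cite{Jo}. The point in (2) is that no Serre functor is needed. Lifting from compact objects is studied by Nicol\'as and Saor\'in \cite{NS}, Gao and Psaroudakis \cite{GP}, and Saor\'in and Zvonareva \cite{SZ}. The last paper lifts recollements under the hypothesis that (1) holds, and verifies this hypothesis on the finite length level for non-positive dg algebras. The passage between $\cd^b(\fmod)$ and $K^b(\proj)$ can also be obtained from the representability theorem and $2$-categorical duality of Chen \cite{Ch}, and is closely related to the reflexivity theory of Kuznetsov and Shinder \cite{KS}. The formula in (2) replaces such results. Finally, our Theorem~\ref{t:precise}, which keeps track of the outer algebras, is essentially the form that Qin and Han \cite[Section 2.2]{QH} deduce from \cite{AKLY}; they also note the role of $K^b(\inj)$.

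Section~\ref{s:prelim} fixes notation and lists the facts we quote. Section~\ref{s:ladders} constructs ladders and restricts them. Observations (1) and (2) are proved in Section~\ref{s:perfect}, and Theorem~I in Section~\ref{s:simple}.

\section{Derived categories and recollements}\label{s:prelim}

This section contains definitions and standard facts only. We work over a field $k$ and put $D=\Hom_k(?,k)$. Algebras, categories and functors are $k$-linear. Subcategories are full and closed under isomorphisms.

\subsection{Triangulated categories}

A \emph{recollement} of $\ct$ by $\ct'$ and $\ct''$ consists of two adjoint triples $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$ of triangle functors. Here $i_*\colon\ct'\to\ct$ and $j_!,j_*\colon\ct''\to\ct$ are fully faithful, $j^*i_*=0$, and the adjunction maps fit into functorial triangles
\begin{equation}\label{eq:triangles}
j_!j^*X\to X\to i_*i^*X\to{},\qquad i_*i^!X\to X\to j_*j^*X\to{}.
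\end{equation}

A \emph{decomposition} of $\ct$ is a pair $(\cu,\cv)$ of triangulated subcategories such that $\Hom(\cu,\cv)=0$ and each object $X$ lies in a triangle $U\to X\to V\to$ with $U\in\cu$ and $V\in\cv$. A \emph{TTF tuple} is a sequence of subcategories in which each consecutive pair is a decomposition. We use the following dictionary, see \cite[1.4.4]{BBD} and \cite[Chapter 9]{Ne2}.

\begin{itemize}
\item[(T1)] A triangulated subcategory is the second term of a decomposition if and only if its inclusion has a left adjoint. For a decomposition $(\cu,\cv)$, the quotient functors give equivalences $\cu\simeq\ct/\cv$ and $\cv\simeq\ct/\cu$.
\item[(T2)] A recollement gives the TTF triple $(\Img j_!,\Img i_*,\Img j_*)$. Conversely, the inclusions and quotient functors of a TTF triple $(\cu,\cv,\cw)$ form a recollement of $\ct$ by $\cv$ and $\cu$.
\end{itemize}

\subsection{Derived categories}

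A \emph{level} $\cd$ is one of
\[
\cd(\Mod),\quad \cd^-(\Mod),\quad \cd^b(\Mod),\quad \cd^b(\fmod),\quad K^b(\proj).
\]
For an algebra $R$, the corresponding category $\cd_R$ of complexes of right modules is viewed as a subcategory of $\cd(\Mod R)$. Call a complex \emph{finite} if its total cohomology is finite-dimensional. As in \cite{AKLY}, the level $\cd^b(\fmod)$ is used only for finite-dimensional algebras, and then it consists of the finite complexes.

The objects of $K^b(\proj R)$ are called \emph{perfect}. They are the compact objects of $\cd(\Mod R)$, and they form the thick subcategory generated by $R$. Hence a triangle functor preserves perfect complexes once it sends $R$ to one. Moreover, if $P$ is perfect, then the graded space $\bigoplus_n\Hom(P,Y[n])$ is right bounded, bounded or finite-dimensional whenever $H^*(Y)$ is.

Let $F\colon\cd_R\to\cd_{R'}$ be a triangle functor with right adjoint $G$, on one of the first four levels. Since $H^n=\Hom(R,?[n])$ on $\cd_R$ and $DH^{-n}=\Hom(?,DR'[n])$ on $\cd_{R'}$, adjunction gives
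\begin{align}
H^n(GY)&\cong\Hom(FR,Y[n]),\label{eq:G}\\
DH^{-n}(FX)&\cong\Hom(X,G(DR')[n]).\label{eq:F}
\end{align}

For a class $\cs$ in $\cd(\Mod R)$, let $\Tria\cs$ be the smallest triangulated subcategory containing $\cs$ and closed under direct sums. Let $\cs^\perp$ consist of the objects of $\cd(\Mod R)$ that receive no non-zero morphism from a shift of an object of $\cs$. We quote four facts. In the last two, $\Lambda$ is a finite-dimensional algebra.

\begin{itemize}
\item[(D1)] \emph{Brown representability} \cite[Theorems 4.1 and 5.1]{Ne1}. If $\cs$ consists of perfect complexes, the inclusion of $\Tria\cs$ has a right adjoint, which in turn has a right adjoint. Equivalently, $(\Tria\cs,\cs^\perp,\cs^{\perp\perp})$ is a TTF triple.

\item[(D2)] \emph{The Morita theorem} \cite{Ri}, \cite[Sections 4.3 and 9]{Ke}. If $P$ is perfect and $\Hom(P,P[n])=0$ for $n\neq0$, then $\Tria P\simeq\cd(\Mod\End P)$.

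\item[(D3)] \emph{Minimal resolutions.} All $\Lambda$-modules have projective covers, so each $X\in\cd^-(\Mod\Lambda)$ has a right bounded projective resolution $P$ whose differentials land in the radical (see the dual of \cite[Appendix B]{Kr}). For semisimple $M$ we then have
\[
\Hom(X,M[n])=\Hom_\Lambda(P^{-n},M).
\]
If $X$ is finite, the terms of $P$ are finitely generated. Dually, a finite $X$ has a left bounded injective resolution $I$ with finitely generated terms such that $\Hom(M,X[n])=\Hom_\Lambda(M,I^n)$.

\item[(D4)] \emph{The Nakayama functor} \cite[I.4.6]{Hap}. The functor $\nu_\Lambda=?\otimes_\Lambda D\Lambda$ is an equivalence $K^b(\proj\Lambda)\to K^b(\inj\Lambda)$, and
\[
D\Hom(P,X)\cong\Hom(X,\nu_\Lambda P)
\]
naturally in $P\in K^b(\proj\Lambda)$ and $X\in\cd(\Mod\Lambda)$.
\end{itemize}

\subsection{Derived simple algebras}

A \emph{$\cd$-recollement of $A$ by $(B,C)$} is a recollement of $\cd_A$ by $\cd_B$ and $\cd_C$. The algebra $A$ is \emph{$\cd$-simple} if in each of these $B=0$ or $C=0$. Except on the level $\cd^b(\fmod)$, the algebras $B$ and $C$ are not assumed to be finite-dimensional. A recollement \emph{restricts} to a smaller level if its six functors preserve that level, and it then gives a recollement there.

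\section{Ladders}\label{s:ladders}

A \emph{ladder of height $h$} has a middle term $\ct$, two outer terms, and two columns of triangle functors
\[
f_0\dashv f_1\dashv\dots\dashv f_{h+1},\qquad g_0\dashv g_1\dashv\dots\dashv g_{h+1}.
\]
Each column runs back and forth between $\ct$ and one outer term. The rows $n$, $n+1$, $n+2$ are required to form a recollement for $0\leq n<h$, with the two outer terms changing roles at each step. Infinite ladders are defined in the same way. By (T1) and (T2), a TTF tuple $(\cu_0,\dots,\cu_{h+1})$ gives a ladder of height $h$. Its rows are $\cu_n\to\ct\to\ct/\cu_n$, under the identifications $\cu_n\simeq\ct/\cu_{n+1}\simeq\cu_{n+2}$.

A \emph{ladder of $A$} has middle term $\cd(\Mod A)$ and outer terms $\cd(\Mod B)$ and $\cd(\Mod C)$ for some algebras $B$ and $C$. It is \emph{non-trivial} if both are non-zero. All the ladders we need come from the following construction.

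\begin{prop}\label{p:lift}
Let $(\cu_0,\dots,\cu_{h-1})$, with $h\geq2$, be a TTF tuple in $K^b(\proj A)$ such that $\cu_0\simeq K^b(\proj C)$ and $\cu_1\simeq K^b(\proj B)$. Then $A$ has a ladder of height $h$ whose upper recollement is by $(B,C)$.
\end{prop}

\begin{proof}
We claim that $\cu^\perp=\Tria\cv$ for each decomposition $(\cu,\cv)$ of $K^b(\proj A)$. The subcategory $\cu^\perp$ contains $\cv$ and is closed under direct sums, so it contains $\Tria\cv$. Conversely, for $X\in\cu^\perp$, (D1) gives a triangle $X'\to X\to X''\to$ with $X'\in\Tria\cv$ and $X''\in\cv^\perp$. Then $X''\in\cu^\perp\cap\cv^\perp$. Since $A$ is an extension of objects of $\cu$ and $\cv$, the complex $X''$ has no cohomology, and the claim follows.

By the claim and (D1),
\[
(\Tria\cu_0,\ \dots,\ \Tria\cu_{h-1},\ \cu_{h-1}^\perp,\ \cu_{h-1}^{\perp\perp})
\]
is a TTF tuple in $\cd(\Mod A)$ with $h+2$ terms. Applying (D2) to the images of $C$ in $\cu_0$ and of $B$ in $\cu_1$ identifies its first two terms with $\cd(\Mod C)$ and $\cd(\Mod B)$.
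\end{proof}

The opposite direction is formal. It is \cite[Lemma 5.1 and Proposition 5.2]{AKLY}, where the first statement is derived from a restriction criterion. Here is a direct proof.

\begin{prop}\label{p:restrict}
Let $A$ be finite-dimensional.
\begin{itemize}
\item[(a)] In a ladder of $A$ of height $2$, the upper recollement restricts to $\cd^-(\Mod)$.
\item[(b)] In a ladder of $A$ of height $3$, the outer algebras are finite-dimensional, and the middle recollement restricts to $\cd^b(\Mod)$ and to $\cd^b(\fmod)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $F\dashv G\dashv H$ be consecutive functors in a column, with $F\colon\cd(\Mod R)\to\cd(\Mod R')$. As $G$ commutes with direct sums, $FR$ is compact, that is, perfect. By \eqref{eq:G}, $G$ therefore preserves right bounded, bounded and finite complexes. In particular $G(DR')$ is bounded. So for right bounded $X$ the space \eqref{eq:F} vanishes for $n\ll0$, which says that $FX$ is right bounded.

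In (a), the functors in rows $0,1,2$ each occur as $F$ or as $G$. In (b), those in rows $1,2,3$ each occur as $G$. The embeddings in rows $0$ and $1$ occur as $F$, so the outer algebras are endomorphism algebras of perfect complexes over $A$, hence finite-dimensional.
\end{proof}

\section{Restricting recollements to perfect complexes}\label{s:perfect}

In this section $A$ is finite-dimensional and $\cd$ is one of $\cd^-(\Mod)$, $\cd^b(\Mod)$ and $\cd^b(\fmod)$. We show that a $\cd$-recollement provides the input for Proposition~\ref{p:lift}.

\subsection{The upper two rows}

On the levels $\cd^-(\Mod)$ and $\cd^b(\Mod)$, we say that a triangle functor $G$ \emph{commutes with sums} if $\bigoplus GX_i\to G(\bigoplus X_i)$ is invertible whenever $\bigoplus X_i$ lies in the domain of $G$. Note that $\bigoplus GX_i$ automatically lies in the target category, because each $GX_i$ is a summand of $G(\bigoplus X_i)$. Hence every functor with a right adjoint commutes with sums.

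\begin{lemma}\label{l:test}
Let $\Lambda$ be finite-dimensional and let $F\colon\cd_R\to\cd_\Lambda$ be a triangle functor with right adjoint $G$. Then $FR$ is perfect in each of the following cases:
\begin{itemize}
\item[(i)] $FR$ is finite;
\item[(ii)] $\cd$ is $\cd^-(\Mod)$ or $\cd^b(\Mod)$, and $G$ commutes with sums.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a minimal projective resolution of $FR$. By (D3) and \eqref{eq:G},
\[
\Hom_\Lambda(P^{-n},M)\cong H^n(GM)
\]
naturally in the semisimple module $M$. Take $M=\Lambda/\rad\Lambda$. As $GM$ is right bounded, $P^{-n}=0$ for $n\gg0$, so $P$ is bounded.

It remains to see that each $P^{-n}$ is finitely generated. In case (i) this is part of (D3). In case (ii), write the top of $P^{-n}$ as a sum $\bigoplus S_i$ of simple modules. The displayed formula shows that the projection $P^{-n}\to\bigoplus S_i$ lies in $\bigoplus\Hom_\Lambda(P^{-n},S_i)$. So the top has finite length, and $P^{-n}$ is finitely generated since $\rad\Lambda$ is nilpotent.
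\end{proof}

\begin{prop}\label{p:perfect}
In a $\cd$-recollement of $A$ by $(B,C)$, the algebras $B$ and $C$ are finite-dimensional, and $j_!,j^*,i_*,i^*$ preserve perfect complexes. The essential images
\[
\cu=j_!K^b(\proj C),\qquad \cv=i_*K^b(\proj B)
\]
form a decomposition $(\cu,\cv)$ of $K^b(\proj A)$.
\end{prop}

\begin{proof}
For $\cd=\cd^b(\fmod)$, Lemma~\ref{l:test}(i) applies to all four functors at once. On the other two levels we take them in turn.
\begin{itemize}
\item[1.] Having a right adjoint, $j^*$ commutes with sums. So $j_!C$ is perfect by Lemma~\ref{l:test}(ii). Consequently $C\cong\End(j_!C)$ is finite-dimensional, and $j^*A$ is finite by \eqref{eq:G}.
\item[2.] Now $j^*A$ is perfect by Lemma~\ref{l:test}(i). Hence $j_*$ commutes with sums, by \eqref{eq:G}.
\item[3.] The second triangle in \eqref{eq:triangles} shows that $i_*i^!$ commutes with sums, and therefore so does $i^!\cong i^*i_*i^!$. By Lemma~\ref{l:test}(ii), $i_*B$ is perfect. Consequently $B\cong\End(i_*B)$ is finite-dimensional.
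\item[4.] Having a right adjoint, $i_*$ commutes with sums. So $i^*A$ is perfect by Lemma~\ref{l:test}(ii).
\end{itemize}
Finally, $\Hom(\cu,\cv)=0$ because $j^*i_*=0$, and for perfect $X$ the first triangle in \eqref{eq:triangles} has its outer terms in $\cu$ and $\cv$.
\end{proof}

\subsection{A third row}

On a bounded level the decomposition just found extends one step to the left.

\begin{prop}\label{p:nakayama}
If $\cd$ is $\cd^b(\Mod)$ or $\cd^b(\fmod)$, then a $\cd$-recollement of $A$ by $(B,C)$ gives a $K^b(\proj)$-recollement of $A$ by $(C,B)$.
\end{prop}

\begin{proof}
Keep the notation of Proposition~\ref{p:perfect} and put $S=C/\rad C$. The complex $j^*(DA)$ is finite by \eqref{eq:G}. By \eqref{eq:F},
\[
\Hom(S,j^*(DA)[n])\cong DH^{-n}(j_!S),
\]
and this vanishes for $n\gg0$ since $j_!S$ is bounded. So the minimal injective resolution of $j^*(DA)$ is bounded, by (D3). As $DA$ generates $K^b(\inj A)$ as a thick subcategory, $j^*$ sends $K^b(\inj A)$ into $K^b(\inj C)$. We may therefore define
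\[
L=\nu_C^{-1}j^*\nu_A\colon K^b(\proj A)\longrightarrow K^b(\proj C).
\]
For $P\in K^b(\proj A)$ and $Q\in K^b(\proj C)$, (D4) gives natural isomorphisms
\[
D\Hom(P,j_!Q)\cong\Hom(j_!Q,\nu_AP)\cong\Hom(Q,\nu_CLP)\cong D\Hom(LP,Q).
\]
These spaces are finite-dimensional, so $L$ is left adjoint to $j_!\colon K^b(\proj C)\to K^b(\proj A)$. By (T1) there is a decomposition $(\cw,\cu)$ of $K^b(\proj A)$, and
\[
\cw\simeq K^b(\proj A)/\cu\simeq\cv\simeq K^b(\proj B).
\]
Now apply (T2) to the TTF triple $(\cw,\cu,\cv)$.
\end{proof}

\section{Derived simplicity}\label{s:simple}

The four propositions combine into the following statement, from which Theorem~I can be read off.

\begin{thm}\label{t:precise}
Let $A$ be a finite-dimensional algebra, and let $B$ and $C$ be algebras.
\begin{itemize}
\item[(a)] There is a $\cd^-(\Mod)$-recollement of $A$ by $(B,C)$ if and only if $A$ has a ladder of height $2$ whose upper recollement is by $(B,C)$.
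\item[(b)] The following are equivalent:
\begin{itemize}
\item[(i)] there is a $\cd^b(\Mod)$-recollement of $A$ by $(B,C)$;
\item[(ii)] $B$ and $C$ are finite-dimensional, and there is a $\cd^b(\fmod)$-recollement of $A$ by $(B,C)$;
\item[(iii)] there is a $K^b(\proj)$-recollement of $A$ by $(C,B)$;
\item[(iv)] $A$ has a ladder of height $3$ whose middle recollement is by $(B,C)$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
(a) Given the recollement, Proposition~\ref{p:perfect} supplies a decomposition of $K^b(\proj A)$, and Proposition~\ref{p:lift} with $h=2$ turns it into the ladder. The converse is Proposition~\ref{p:restrict}(a).

(b) Each of (i) and (ii) implies (iii), by Proposition~\ref{p:nakayama}. Assume (iii). Proposition~\ref{p:lift}, applied to the associated TTF triple, gives a ladder of height $3$. Its upper recollement is by $(C,B)$, so its middle one is by $(B,C)$. This is (iv). Finally, (iv) implies (i) and (ii), by Proposition~\ref{p:restrict}(b).
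\end{proof}

\begin{proof}[Proof of Theorem I]
Deleting rows shows that $h(A)\geq m\geq1$ holds exactly when $A$ has a non-trivial ladder of height $m$. A ladder of height $1$ is a $\cd(\Mod)$-recollement, which gives (a). Parts (b) and (c) follow from Theorem~\ref{t:precise}(a) and (b), respectively, by letting $B$ and $C$ range over the non-zero algebras.
\end{proof}

\begin{rem}
No bimodule was resolved, so flatness over $k$ played no role. The same proof works for artin algebras over a commutative artinian ring $k$. One replaces finite dimension by finite length, and $D$ by $\Hom_k(?,E)$ with $E$ the injective envelope of $k/\rad k$.
\end{rem}

\end{document}
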